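\documentclass[reqno,11pt]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[hmargin=1in,vmargin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\esssup}{\mathop{\mathrm{ess\,sup}}}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\tube}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title{Sharp conditions for maximum estimates in non-uniformly parabolic equations with time-dependent coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article concerns parabolic equations in divergence form whose coefficients may degenerate and blow up in both space and time. In every dimension $n\ge2$, we find the necessary and sufficient condition on the integrability exponents of the coefficients for all solutions to be locally bounded. The result covers linear equations and equations with $(p,q)$-growth, $2\le p\le q$, and it decides all borderline cases. In particular, the gain of one dimension found by Bella and Sch\"affner for elliptic equations is entirely lost when the coefficients depend on time, even if they are scalar. Sufficiency is proved by De Giorgi's iteration with a two-weight parabolic Poincar\'e-Sobolev inequality. For necessity, we construct moving layered media which carry concentrated heat into the domain at the smallest cost that this inequality permits.
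\end{abstract}

\section{Introduction}\label{intro}

Diffusion in a composite or porous medium is commonly modeled by the equation
\begin{equation}\label{lin}
u_t=\nabla\cdot(A(x,t)\nabla u),\qquad \lambda(x,t)|\xi|^2\le A(x,t)\xi\cdot\xi\le\mu(x,t)|\xi|^2,
\end{equation}
with a symmetric matrix $A$. If the medium has nearly insulating parts and highly conducting parts, then $1/\lambda$ and $\mu$ are unbounded, and one only knows that $1/\lambda\in L^\alpha$ and $\mu\in L^\beta$. The first question of regularity theory is then: for which $\alpha$ and $\beta$ are the solutions locally bounded?

For steady states, the threshold is known. Trudinger \cite{Tr} proved boundedness for $1/\alpha+1/\beta<2/n$. Fifty years later, Bella and Sch\"affner \cite{BS1} replaced $2/n$ by $2/(n-1)$, which is the limit set by the examples in \cite{FSS} for $n\ge4$. The same gain of one dimension occurs for integrands between $|\xi|^p$ and $1+|\xi|^q$. Their minimizers are locally bounded if $1/p-1/q\le1/(n-1)$, see \cite{HS}, and this matches the examples of Giaquinta and Marcellini \cite{Gi,Ma}.

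The parabolic theory is less complete. Iteration methods apply to \eqref{lin}, see e.g.\ \cite{KK}, and for space-time norms they lead to the condition
\begin{equation}\label{classical}
\frac n\alpha+\frac{n+2}\beta<2.
\end{equation}
This is also the moment condition used in \cite{ACDS,ACS} for random walks among time-dependent conductances. For $(p,q)$-growth, Singer \cite{Si} proved boundedness when $q\le p(n+2)/n$, and degenerate coefficients were recently added to this setting in \cite{GPS}. The gain of one dimension has been obtained when $\lambda$ and $\mu$ do not depend on $t$ and $\alpha>n/2$, see \cite{BS2,Zh}. To our knowledge, it has remained open whether any gain is possible for time-dependent coefficients. The available unbounded solutions are either steady states, or are caused by a fixed insulated point as in \cite{CS}. They leave a wide gap. For instance, if $n=3$ and $\lambda=1$, they say nothing about the range $1<\beta\le5/2$, in which \eqref{classical} fails.

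We answer this question for the linear and nonlinear equations together. Let $n\ge2$, let $U\subset\R^n$ be a bounded open set, $I$ a bounded open interval, and $Q=U\times I$. Consider
\begin{equation}\label{eq}
u_t=\nabla\cdot\A(x,t,\nabla u)\quad\text{in }Q,
\end{equation}
where $\A$ is measurable in $(x,t)$ and continuous in its last variable. Fix numbers
\[
2\le p\le q<\infty\quad\text{and}\quad\alpha,\alpha_0,\beta,\beta_0\in(1,\infty].
\]
Our hypotheses are the following.

\medskip
\textbf{(H1)} There are functions $\lambda(x,t)>0$ and $\mu(x,t)\ge1$ such that, for all $\xi,\eta\in\R^n$,
\begin{equation}\label{H1}
\A(x,t,\xi)\cdot\xi\ge\lambda|\xi|^p,\qquad
\A(x,t,\xi)\cdot\eta\le\A(x,t,\xi)\cdot\xi+\mu(1+|\eta|^q).
\end{equation}

\textbf{(H2)} $1/\lambda\in L^{\alpha_0}(I;L^\alpha(U))$ and $\mu\in L^{\beta_0}(I;L^\beta(U))$.
\medskip

By Cauchy's inequality, \eqref{lin} satisfies \eqref{H1} with $p=q=2$. By convexity, \eqref{H1} also holds for $\A=\nabla_\xi f$ whenever $f(x,t,\xi)$ is convex and $C^1$ in $\xi$, vanishes at $\xi=0$, and satisfies
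\begin{equation}\label{fgrowth}
\lambda|\xi|^p\le f(x,t,\xi)\le\mu(1+|\xi|^q).
\end{equation}

With the convention $1/\infty=0$, define
\begin{equation}\label{exps}
\vartheta=\frac{1-1/\beta_0}{1+1/\alpha_0}\in(0,1],\qquad
\sigma=\vartheta\Big(\frac pn-\frac1\alpha\Big)-\frac1\beta,\qquad
\kappa=\frac{q-2-\vartheta(p-2)}2\ge0.
\end{equation}
Our main result, which consists of Theorems \ref{mainpos} and \ref{mainneg}, is this. \emph{All solutions of all equations \eqref{eq} satisfying {\rm(H1)} and {\rm(H2)} are locally bounded if and only if}
\begin{equation}\label{BC}
\sigma>0\quad\text{and}\quad\sigma\ge\kappa.\tag{BC}
\end{equation}
\emph{When \eqref{BC} fails, there is a counterexample with $\A=\nabla_\xi f$ as in \eqref{fgrowth}. If $p=q=2$, it can be taken linear with a scalar coefficient.} Solutions are understood in the energy class, see Definition \ref{soln}. The following cases are of particular interest.
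\begin{enumerate}
\item[(a)] For \eqref{lin} with $\alpha_0=\alpha$ and $\beta_0=\beta$, condition \eqref{BC} is \eqref{classical}. Hence \eqref{classical} cannot be relaxed, not even to an equality.
\item[(b)] For \eqref{lin} with $\alpha_0=\beta_0=\infty$, it is $1/\alpha+1/\beta<2/n$. Thus, when the norms are bounded uniformly in time, the correct threshold is Trudinger's and not that of \cite{BS1}.
\item[(c)] For $q>2$, $\alpha_0=\alpha$ and $\beta_0=\beta$, it is
\[
\frac qp\le\frac{n+2}n\cdot\frac{1-1/\beta}{1+1/\alpha}.
\]
With constant weights, this shows that Singer's bound $q\le p(n+2)/n$ is optimal for all $n\ge2$ and $p\ge2$.
\end{enumerate}
The necessity of \eqref{BC} is the main novelty. Its sufficiency is not new for constant weights, nor for linear equations, where the condition with mixed norms appears in \cite{ACDS}.

Our starting point is the method of Celik and Hoang \cite{CH} for Forchheimer flows. They run De Giorgi's iteration in norms weighted by the coefficients of the equation, and close it with two-weight parabolic Poincar\'e-Sobolev inequalities. A time-dependent weight is handled there by H\"older's inequality on each time slice. We prove a scale-invariant inequality of this kind, whose exponents are $\sigma$ and $\kappa$. It gives sufficiency, and it also tells us what a counterexample should be. A bump of height $M$ and radius $r$ which lasts for a time $T$ balances the terms of the iteration if
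\begin{equation}\label{balance}
\lambda\approx M^{2-p}r^p/T\quad\text{and}\quad\mu\approx M^{2-q}/T
\end{equation}
on its support. The task is to move such a bump over a distance of order one, much larger than $r$, by diffusion alone and with coefficients of these sizes. In the linear case we do it with a moving ball of thin concentric shells, alternately insulating and conducting. The insulating shells hold the heat in, and the conducting ones pass it from the rear of the ball to the front.

The plan of sending a sequence of concentrated subsolutions into the domain is taken from Albritton and Dong \cite{AD}, who transport them by a divergence-free drift. No drift is available in \eqref{eq}. The averaging effect that replaces it is related to Taylor dispersion \cite{Ta}, and the imitation of anisotropic media by scalar layers goes back to \cite{MS}.

Section \ref{aux} contains the notion of solution and the weighted inequality. Section \ref{review} recalls standard facts about non-degenerate equations. In section \ref{possec}, the iteration is carried out in Proposition \ref{DG}, and it yields the maximum estimates of Theorem \ref{mainpos}. In section \ref{negsec}, the moving media are built in Lemmas \ref{legconvex} and \ref{legscalar}, their cost is computed in Proposition \ref{journey}, and the unbounded solutions are assembled in Theorem \ref{mainneg}. Corollary \ref{smooth} shows that, in the linear case, the estimates already fail for smooth coefficients and classical solutions.

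\section{Auxiliaries}\label{aux}

We write $u(t)=u(\cdot,t)$, $s_+=\max\{s,0\}$, and $s'$ for the conjugate exponent of $s$. The norm $\|\cdot\|_s$ is taken in the spatial variables, while $\|\cdot\|_{s,s_0}$ is the norm of $L^{s_0}_tL^s_x$. The letter $C$ stands for positive constants depending only on $n,p,q,\alpha,\alpha_0,\beta,\beta_0$.

\begin{definition}\label{soln}
Let $u\in C(\bar I;L^2(U))\cap L^1(I;W^{1,1}(U))$ and $J=\A(x,t,\nabla u)$. We call $u$ a \emph{solution} of \eqref{eq} if
\begin{equation}\label{finite}
\iint_Q\big(J\cdot\nabla u+\mu|u|^q\big)dxdt<\infty,
\end{equation}
$u_t=\nabla\cdot J$ in the sense of distributions, and each truncation $w=(\pm u-k)_+$ with $k\ge0$ satisfies
\begin{equation}\label{energy}
\frac12\int_Uw^2\varphi\,dx\Big|_{t_1}^{t_2}\pm\int_{t_1}^{t_2}\!\!\int_UJ\cdot\nabla(w\varphi)\,dxdt\le\frac12\int_{t_1}^{t_2}\!\!\int_Uw^2\varphi_t\,dxdt
\end{equation}
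for all $t_1<t_2$ in $\bar I$ and all Lipschitz functions $\varphi\ge0$ vanishing near $\partial U\times\bar I$.
\end{definition}

By \eqref{H1} and \eqref{finite}, the function $(1+|u|)|J|$ is integrable, so all terms in \eqref{energy} are finite. Inequality \eqref{energy} says that truncations may be used as test functions. It is automatic for non-degenerate equations. For general weights, where smooth functions need not be dense in the energy space, we make it part of the definition. Our counterexamples will satisfy it with equality.

Taking $|\xi|=1$ and $\eta=2\xi$ in \eqref{H1} gives
\begin{equation}\label{lammu}
\lambda\le(1+2^q)\mu.
\end{equation}

Let $Q'=B\times I'\subset Q$, where $B$ is a ball and $I'$ is an interval. For $v\in L^1(I';W_0^{1,1}(B))$, set
\[
E(v)=\esssup_{t\in I'}\int_Bv^2dx+\iint_{Q'}\lambda|\nabla v|^pdxdt,\qquad
\omega(v)=\esssup_{t\in I'}|\{x\in B:v(x,t)\ne0\}|.
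\]
The next inequality is our counterpart of \cite[Lemmas 2.1 and 2.3]{CH}.

\begin{lemma}\label{PS}
If $\sigma\ge\kappa$ and $E(v)<\infty$, then
\begin{equation}\label{PSineq}
\iint_{Q'}\mu|v|^qdxdt\le C\|\mu\|_{\beta,\beta_0}\|1/\lambda\|_{\alpha,\alpha_0}^{\vartheta}\,E(v)^{1+\kappa}\,\omega(v)^{\sigma-\kappa}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\omega=\omega(v)$ and define
\[
s=\frac p{1+1/\alpha}>1,\quad\ell=q\beta'\in[2,\infty),\quad\nu=\frac12+\frac1n-\frac1s,\quad\theta=\frac{\vartheta p}q\in(0,1].
\]
By \eqref{exps},
\begin{equation}\label{ident}
q\Big(\frac1\ell-\frac12+\theta\nu\Big)=1-\frac1\beta-\frac q2+\vartheta\Big(\frac p2+\frac pn-1-\frac1\alpha\Big)=\sigma-\kappa\ge0.
\end{equation}
Since $\ell\ge2$, it follows that $\nu\ge0$, and that $1/\ell=1/2-\theta_0\nu$ for some $\theta_0\in[0,\theta]$.

Fix a time for which $D(t)=\int_B\lambda|\nabla v|^pdx$ and $\|1/\lambda(t)\|_\alpha$ are finite, and extend $v(t)$ by zero. H\"older's inequality gives
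\begin{equation}\label{slice}
\|\nabla v\|_s^p\le\|1/\lambda\|_\alpha D(t).
\end{equation}
The Gagliardo-Nirenberg inequality and the Sobolev inequality give
\[
\|v\|_\ell\le C\|\nabla v\|_s^{\theta_0}\|v\|_2^{1-\theta_0},\qquad
\|v\|_2\le C\|\nabla v\|_{\frac{2n}{n+2}}\le C\omega^\nu\|\nabla v\|_s.
\]
We apply the second bound to the factor $\|v\|_2^{\theta-\theta_0}$ in the first. By \eqref{ident}, $q(\theta-\theta_0)\nu=\sigma-\kappa$. Together with \eqref{slice}, this yields
\[
\int_B\mu|v|^qdx\le\|\mu\|_\beta\|v\|_\ell^q
\le C\|\mu\|_\beta\|1/\lambda\|_\alpha^\vartheta D(t)^\vartheta E(v)^{\frac{q-\vartheta p}2}\omega^{\sigma-\kappa}
\]
for almost all $t$. Now integrate in $t$, and use H\"older's inequality with $1/\beta_0+\vartheta/\alpha_0+\vartheta=1$. The total power of $E(v)$ is $\vartheta+(q-\vartheta p)/2=1+\kappa$, and \eqref{PSineq} follows.
\end{proof}

The iteration will be closed by the usual lemma on sequences.

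\begin{lemma}[cf.\ \cite{DiB}, Chapter I, Lemma 4.1]\label{seq}
Let $Y_j\ge0$ satisfy $Y_{j+1}\le Db^jY_j^{1+\sigma}$ for $j\ge0$, where $D,\sigma>0$ and $b>1$. If $DY_0^\sigma\le b^{-1/\sigma}$, then $Y_j\to0$.
\end{lemma}

\section{Reviews}\label{review}

The examples in section \ref{negsec} are pieced together from solutions of non-degenerate problems. We collect here what is needed about them. Let $\Omega=B_2(0)$.

\begin{theorem}[cf.\ \cite{Li}, Chapter 2, and \cite{Sh}, Chapter III]\label{lions}
Let $s\ge2$ and $t_1<t_2$. Assume that $\A$ is measurable in $(x,t)\in\Omega\times(t_1,t_2)$, continuous and monotone in $\xi$, and that for some $c>0$,
\[
\A(x,t,0)=0,\qquad\A(x,t,\xi)\cdot\xi\ge c|\xi|^s,\qquad|\A(x,t,\xi)|\le c^{-1}(1+|\xi|^{s-1}).
\]
Then for each $u_0\in L^2(\Omega)$ there is a unique $u\in C([t_1,t_2];L^2(\Omega))\cap L^s(t_1,t_2;W_0^{1,s}(\Omega))$ such that $u(t_1)=u_0$ and $u_t=\nabla\cdot\A(x,t,\nabla u)$ in $L^{s'}(t_1,t_2;W^{-1,s'}(\Omega))$.
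\end{theorem}

We call $u$ the \emph{Dirichlet solution} with initial value $u_0$. The chain rule in time is valid for such functions. Testing with $u-\phi$, with truncations of $u$, and with $(w-u)_+$ gives the following standard properties.

\begin{lemma}\label{props}
Let $u$ be a Dirichlet solution and $J=\A(x,t,\nabla u)$.
\begin{enumerate}
\item[\rm(i)] Relation \eqref{energy} holds with equality. For $\phi\in C_c^\infty(\Omega)$,
\[
\frac12\frac d{dt}\|u-\phi\|_2^2=\int_\Omega J\cdot(\nabla\phi-\nabla u)\,dx.
\]
\item[\rm(ii)] For each $N\ge0$, the norms $\|(\pm u(t)-N)_+\|_2$ are non-increasing in $t$.
\item[\rm(iii)] Let $w$ be Lipschitz, vanish on $\partial\Omega\times[t_1,t_2]$, and satisfy $w_t\le\nabla\cdot\A(x,t,\nabla w)$ in distributions. If $w(t_1)\le u_0$, then $w(t)\le u(t)$ for all $t\in[t_1,t_2]$.
\end{enumerate}
\end{lemma}

\section{Maximum estimates for the solutions}\label{possec}

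In this section we assume (H1), (H2) and \eqref{BC}, and $u$ is a solution of \eqref{eq}. Fix a point $(x_0,t_0)$ and write $Q_\rho=B_\rho(x_0)\times(t_0-\rho,t_0)$. Let $R\in(0,1]$ be such that $\overline{Q_{2R}}\subset Q$. Denote
\[
\mathcal N=\|\mu\|_{\beta,\beta_0}\|1/\lambda\|_{\alpha,\alpha_0}^\vartheta,\qquad
\mathcal E(k)=\iint_{Q_{2R}\cap\{|u|>k\}}\mu|u|^qdxdt.
\]
The norms in $\mathcal N$, as well as $E(\cdot)$ and $\omega(\cdot)$, are taken over $Q_{2R}$.

\begin{proposition}\label{DG}
There is $\bar C>0$, depending only on $n$ and the exponents, such that if $k\ge1$ and
\begin{equation}\label{kcond}
k^{2(\sigma-\kappa)}\ge\bar C\,\mathcal NR^{-q(1+\sigma)}\mathcal E(k)^\sigma,
\end{equation}
then $|u|\le2k$ a.e.\ in $Q_R$.
\end{proposition}

\begin{proof}
The function $-u$ solves the equation with the field $-\A(x,t,-\xi)$, which also satisfies (H1). So it is enough to bound $u$ from above.

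\textbf{Step 1.} Let $w=(u-l)_+$ with $l\ge0$. Let $\zeta$ be a Lipschitz function with values in $[0,1]$, which vanishes for $x\notin B_{2R}(x_0)$ and for $t\le t_0-2R$. Suppose $|\nabla\zeta|+|\zeta_t|\le K$, where $K\ge1$. On the set $\{w\zeta>0\}$, we use \eqref{H1} with $\eta=-2qw\nabla\zeta/\zeta$ and get
\[
-q\zeta^{q-1}wJ\cdot\nabla\zeta\le\frac12\zeta^qJ\cdot\nabla u+\frac\mu2\big(1+(2qKw)^q\big).
\]
Insert this into \eqref{energy} with $\varphi=\zeta^q$. Since $w^2\le\mu(1+w^q)$, we obtain
\[
\sup_{t_0-2R<t<t_0}\int_Uw^2\zeta^qdx+\iint_{Q_{2R}}\lambda|\nabla w|^p\zeta^qdxdt\le CK^q\iint_{Q_{2R}\cap\{w\zeta>0\}}\mu(1+w^q)\,dxdt.
\]
By \eqref{lammu}, the integral of $\lambda w^p|\nabla\zeta^q|^p$ has the same bound. Hence
\begin{equation}\label{cacc}
E(w\zeta^q)\le CK^q\iint_{Q_{2R}\cap\{w\zeta>0\}}\mu(1+w^q)\,dxdt.
\end{equation}

\textbf{Step 2.} For $j\ge0$, let $R_j=R(1+2^{-j})$ and $k_j=k(2-2^{-j})$. Choose $\zeta_j$ as in Step 1 with $K=2^{j+2}/R$, equal to $1$ on $Q_{R_{j+1}}$ and to $0$ on $Q_{2R}\setminus Q_{R_j}$. Define
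\[
w_j=(u-k_j)_+,\qquad v_j=w_j\zeta_j^q,\qquad Y_j=E(v_j),\qquad\tilde v_j=(v_j-2^{-j-2}k)_+.
\]
Then $E(\tilde v_j)\le Y_j$, and Chebyshev's inequality gives $\omega(\tilde v_j)\le4^{j+2}k^{-2}Y_j$.

At points of $Q_{2R}$ where $v_{j+1}>0$, we have $\zeta_j=1$ and so $\tilde v_j=w_{j+1}+2^{-j-2}k$. As $k\ge1$, this implies $1+w_{j+1}^q\le C2^{jq}\tilde v_j^q$ there. By \eqref{cacc} and Lemma \ref{PS},
\begin{equation}\label{recur}
Y_{j+1}\le CR^{-q}4^{jq}\iint_{Q_{2R}}\mu\tilde v_j^qdxdt\le CR^{-q}\mathcal Nk^{-2(\sigma-\kappa)}4^{j(q+\sigma)}Y_j^{1+\sigma}.
\end{equation}

\textbf{Step 3.} On $\{u>k\}$ we have $1+w_0^q\le2u^q$, so \eqref{cacc} gives $Y_0\le CR^{-q}\mathcal E(k)$. If $\bar C$ is large enough, then \eqref{kcond} is the smallness condition of Lemma \ref{seq} for \eqref{recur}. Thus $Y_j\to0$. Since $v_j\ge(u-2k)_+$ on $Q_R$, we conclude that $u\le2k$ a.e.\ in $Q_R$.
\end{proof}

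\begin{theorem}\label{mainpos}
Under {\rm(H1)}, {\rm(H2)} and \eqref{BC}, every solution of \eqref{eq} is locally bounded in $Q$. If $\sigma>\kappa$, then
\begin{equation}\label{supest}
\|u\|_{L^\infty(Q_R)}\le2+C\Big[\mathcal NR^{-q(1+\sigma)}\Big(\iint_{Q_{2R}}\mu|u|^qdxdt\Big)^\sigma\Big]^{\frac1{2(\sigma-\kappa)}}.
\end{equation}
\end{theorem}

\begin{proof}
For $k\ge1$, the left-hand side of \eqref{kcond} is at least $1$. The right-hand side tends to $0$ as $k\to\infty$, because of \eqref{finite} and $\sigma>0$. So \eqref{kcond} holds for large $k$. If $\sigma>\kappa$, we use $\mathcal E(k)\le\mathcal E(0)$ and solve \eqref{kcond} for $k$ to get \eqref{supest}.
\end{proof}

\section{Unbounded solutions}\label{negsec}

We turn to the necessity of \eqref{BC}. Let $f(x,t,\xi)$ be defined for $x\in\R^n$ and $t$ in an interval. We call $f$ a \emph{regular integrand with weights $\gamma_1,\gamma_2$} if it is measurable in $(x,t)$, convex and $C^1$ in $\xi$, satisfies $|\nabla_\xi f|\le C_f|\xi|^{p-1}$ for some constant $C_f$, and
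\begin{equation}\label{regular}
\frac{|\xi|^p}{p(1+\gamma_1)}\le f(x,t,\xi)\le\frac{|\xi|^p}p+\gamma_2|\xi|^q,
\end{equation}
where $\gamma_1(x,t),\gamma_2(x,t)\ge0$ are bounded. Then Theorem \ref{lions} applies to $\A=\nabla_\xi f$ with $s=p$, and \eqref{fgrowth} holds with
\begin{equation}\label{lm}
\lambda=\frac1{p(1+\gamma_1)},\qquad\mu=1+\gamma_2.
\end{equation}
When $p=q=2$, we say that $f$ is \emph{scalar} if $f=a(x,t)|\xi|^2/2$.

The bump with height $M$, radius $r$ and center $y$ is
\[
\Phi_{M,r,y}(x)=M\big(1-|x-y|^{p'}/r^{p'}\big)_+.
\]
We first move a bump by a distance $d$ in a time $T$, losing half of its height. Let $M,T>0$, $0<r\le d$ and $y\in\R^n$. With $e_1$ the first coordinate vector, set
\[
V=\frac dr\ge1,\qquad z=\frac{x-y-(t/T)de_1}r,\qquad\rho=|z|,\qquad\hat z=\frac z\rho.
\]
Let $\tube=\{(x,t):0<t<T,\ \rho<1\}$ be the tube swept by the bump. In accordance with \eqref{balance}, the weights will be
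\begin{equation}\label{weights}
\gamma_1=C_0M^{p-2}r^{-p}T\,\mathbf 1_\tube,\qquad\gamma_2=C_0M^{2-q}d^qT^{-1}\mathbf 1_\tube.
\end{equation}

\begin{lemma}\label{legconvex}
If $C_0=C_0(n,p,q)$ is large enough, then there are a regular integrand $f$ on $(0,T)$ with the weights \eqref{weights}, and a Lipschitz function $W$ on $\overline\tube$, such that
\begin{equation}\label{sub}
W_t\le\nabla\cdot\big(\nabla_\xi f(x,t,\nabla W)\big)\quad\text{in distributions on }\tube,
\end{equation}
\begin{equation}\label{ends}
W\le M(1-\rho^{p'})\ \text{ on }\overline\tube,\qquad W\ge M\big(\tfrac12-\rho^{p'}\big)\ \text{ at }t=T.
\end{equation}
\end{lemma}

\begin{proof}
Let $W=M\big(1-\frac t{2T}-\rho^{p'}\big)$, which satisfies \eqref{ends}. With $g=p'\rho^{p'-1}\le2$, we have
\begin{equation}\label{Wder}
W_t=\frac MT\Big(Vg\hat z_1-\frac12\Big),\qquad\nabla W=-\frac Mrg\hat z.
\end{equation}

\textbf{Step 1.} We produce the large term $Vg\hat z_1$ by a flux tangent to the spheres, and add a small radial flux. Let $c_0=1/(8(n+q))$ and
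\[
\chi(\rho)=\min\{1,8Vg\}^{q-1},\qquad
F(z)=-\chi\rho\Big(c_0\hat z+\frac{Vg}{n-1}(e_1-\hat z_1\hat z)\Big).
\]
Since $p'\le2$, we have $0\le\rho\chi'\le q-1$. In particular, $F$ is Lipschitz on the unit ball. The field $e_1-\hat z_1\hat z$ is orthogonal to $z$, and its divergence is $-(n-1)\hat z_1/\rho$. Also, $(1-\chi)Vg\le1/8$. Therefore
\begin{equation}\label{divF}
\nabla_z\cdot F=-c_0(n\chi+\rho\chi')+\chi Vg\hat z_1\ge Vg\hat z_1-\frac14.
\end{equation}

\textbf{Step 2.} We show that this flux comes from a convex integrand. In $\tube$, for $z\ne0$, define
\[
G=\frac{Mr}TF(z),\qquad D=G\cdot\nabla W=\frac{c_0M^2}T\chi\rho g>0,\qquad b=D^{-1/q'}G.
\]
Let $b=0$ elsewhere. From $|F|\le\chi\rho(1+Vg)$ and $\chi g^{1-q}\le(8V)^{q-1}$, we get
\[
|b|^q=\frac{|G|^q}{D^{q-1}}\le C\frac{M^{2-q}r^q}T\chi(1+Vg)^qg^{1-q}\le C\frac{M^{2-q}r^qV^q}T=C\frac{M^{2-q}d^q}T.
\]
Let $S=\sup_\tube D^{1/q}$, and set
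\[
H(\tau)=\int_0^{|\tau|}\min\{s,S\}^{q-p}s^{p-1}ds,\qquad f(x,t,\xi)=\frac{|\xi|^p}{p(1+\gamma_1)}+H(b\cdot\xi).
\]
The function $H$ is convex, $0\le H(\tau)\le|\tau|^q$, and $|H'(\tau)|\le S^{q-p}|\tau|^{p-1}$. So $f$ is a regular integrand with the weights \eqref{weights} when $C_0$ is large.

\textbf{Step 3.} Since $b\cdot\nabla W=D^{1/q}\le S$, we have $H'(b\cdot\nabla W)b=G$. Using also $(p'-1)(p-1)=1$, we find in $\tube$ that
\[
\nabla_\xi f(x,t,\nabla W)=-\frac{(p'M/r)^{p-1}}{1+\gamma_1}\,z+G.
\]
If $C_0\ge4n(p')^{p-1}$, the divergence in $x$ of the first term is at least $-M/(4T)$. By \eqref{divF}, the divergence of $G$ is at least $(M/T)(Vg\hat z_1-1/4)$. Comparing the sum with \eqref{Wder} gives \eqref{sub}.
\end{proof}

In the linear case, the tangential flux can be produced by scalar layers.

\begin{lemma}\label{legscalar}
If $p=q=2$, then Lemma \ref{legconvex} holds with a scalar integrand.
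\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $c_1\in(0,1)$ and $h>0$ be small numbers, to be chosen in this order. Let $m(\rho)$ be the $h$-periodic function equal to $c_1$ on $[0,h/2)$ and to $V^2/c_1$ on $[h/2,h)$. Its harmonic mean $m_-$ and arithmetic mean $m_+$ do not depend on $h$, and
\[
m_-\le2c_1\le2m,\qquad m_+\ge V^2/(2c_1).
\]
Define
\[
\delta=\frac{2V}{(n-1)m_+}\le\frac{4c_1}V,\qquad P(\rho)=\frac{2Vm_-}{m(\rho)}-(n-1)\delta m(\rho).
\]
Both $P$ and $m_-/m-1$ have mean zero. Let $\psi_0$ and $\psi_1$ be given by $\psi_0(0)=1$, $\psi_1(0)=0$, and
\begin{equation}\label{odes}
m\psi_0'=-2m_-\rho,\qquad m\psi_1'=-3\delta m_-\rho^2+\rho^{1-n}\int_0^\rho s^nP(s)\,ds.
\end{equation}
If $P_*$ is bounded and $h$-periodic with mean zero, then integration by parts gives
\[
\Big|\int_0^\rho s^jP_*(s)\,ds\Big|\le2h\rho^j\sup|P_*|\quad\text{for }j\ge1.
\]
Below, the constants in $O(\cdot)$ may depend on $n$, $c_1$ and $V$, but not on $h$ or $\rho\in(0,1]$. From \eqref{odes} we obtain
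\begin{equation}\label{asym}
\psi_0=1-\rho^2+O(h),\qquad\psi_1'=-3\delta\frac{m_-}m\rho^2+O(h\rho),\qquad\psi_1=-\delta\rho^3+O(h\rho^2).
\end{equation}

\textbf{Step 2.} Let $\psi(z)=\psi_0(\rho)+\psi_1(\rho)\hat z_1$, a Lipschitz function on the unit ball. The field $m\nabla_z\psi$ is bounded. By \eqref{odes}, its radial component is continuous across the spheres where $m$ jumps. So its distributional divergence has no singular part, and
\begin{align*}
\nabla_z\cdot(m\nabla_z\psi)&=-2nm_-+\Big(\rho^{1-n}(\rho^{n-1}m\psi_1')'-(n-1)\frac{m\psi_1}{\rho^2}\Big)\hat z_1\\
&=-2nm_-+\Big(-3(n+1)\delta m_-\rho+\rho P-(n-1)\frac{m\psi_1}{\rho^2}\Big)\hat z_1.
\end{align*}
The term $V\partial_{z_1}\psi_0=-2V(m_-/m)\rho\hat z_1$ cancels the first part of $\rho P\hat z_1$. Hence
\begin{multline*}
\nabla_z\cdot(m\nabla_z\psi)+V\partial_{z_1}\psi\\
=-2nm_--\Big(3(n+1)\delta m_-\rho+(n-1)m\frac{\psi_1+\delta\rho^3}{\rho^2}\Big)\hat z_1+V\partial_{z_1}(\psi_1\hat z_1).
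\end{multline*}
By \eqref{asym}, the fraction is $O(h)$, and $|\nabla_z(\psi_1\hat z_1)|\le|\psi_1'|+|\psi_1|/\rho\le7\delta+O(h)$. Since $m_-\le2c_1$ and $V\delta\le4c_1$, the right-hand side is at least $-C(n)c_1-O(h)$. Moreover, $|\psi-(1-\rho^2)|\le4c_1+O(h)$. We fix $c_1=c_1(n)$, and then $h$, so that
\begin{equation}\label{psi}
\nabla_z\cdot(m\nabla_z\psi)+V\partial_{z_1}\psi\ge-\frac14,\qquad|\psi-(1-\rho^2)|\le\frac18.
\end{equation}

\textbf{Step 3.} Let $a=r^2m(\rho)/T$ in $\tube$, and $a=1$ elsewhere. In $\tube$ we have $c_1r^2/T\le a\le d^2/(c_1T)$. So $f=a|\xi|^2/2$ satisfies \eqref{regular} with the weights \eqref{weights} if $C_0\ge1/c_1$. Set
\[
W=M\Big(\psi(z)-\frac18-\frac t{4T}\Big).
\]
Then $W_t=\frac MT(-V\partial_{z_1}\psi-\frac14)$ and $\nabla\cdot(a\nabla W)=\frac MT\nabla_z\cdot(m\nabla_z\psi)$. The two inequalities in \eqref{psi} give \eqref{sub} and \eqref{ends}.
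\end{proof}

Next, we bring a tall bump from $-e_1$ to the origin at an arbitrarily small cost. Splitting the trip into many short legs is what allows us to reach the borderline case.

\begin{proposition}\label{journey}
Assume \eqref{BC} fails, and let $\eps\in(0,1/4]$. Then there are $M>0$, numbers $r,T\in(0,\eps]$, and a regular integrand $f$ on $(0,T)$, scalar if $p=q=2$, with the following properties.
\begin{enumerate}
\item[\rm(i)] The weights of $f$ satisfy
\begin{equation}\label{cost}
\|\gamma_1\|_{\alpha,\alpha_0}+\|\gamma_2\|_{\beta,\beta_0}+Mr^{n/2}+M^q\Big(r^nT+\iint\gamma_2\,dxdt\Big)\le C\eps.
\end{equation}
\item[\rm(ii)] There are $M'\ge1/\eps$ and $r'>0$ such that each Dirichlet solution for $\A=\nabla_\xi f$ with $u(0)\ge\Phi_{M,r,-e_1}$ satisfies $u(T)\ge\Phi_{M',r',0}$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1.} Consider one leg, with $f$ and $W$ from Lemma \ref{legconvex} or \ref{legscalar}, and suppose $\overline\tube\subset\Omega\times[0,T]$. Let $w=W_+$ in $\overline\tube$ and $w=0$ elsewhere. By \eqref{ends}, $w$ is Lipschitz. Take $0\le\varphi\in C_c^\infty(\Omega\times(0,T))$ and $\tau>0$. The function $\varphi\min\{1,w/\tau\}$ vanishes on $\partial\tube$, so we may test \eqref{sub} with it. The term containing the gradient of $\min\{1,w/\tau\}$ is non-negative, because $\A(x,t,\xi)\cdot\xi\ge0$. We drop it and let $\tau\to0$. As $\A(x,t,0)=0$, the result is $w_t\le\nabla\cdot\A(x,t,\nabla w)$ in $\Omega\times(0,T)$. Lemma \ref{props}(iii) and \eqref{ends} now show that, for Dirichlet solutions,
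\begin{equation}\label{oneleg}
u(0)\ge\Phi_{M,r,y}\quad\text{implies}\quad u(T)\ge\Phi_{M/2,\,2^{-1/p'}r,\,y+de_1}.
\end{equation}

\textbf{Step 2.} We choose the parameters. Fix an integer $L\ge\eps^{-2}$. For $r\in(0,1/L]$, define $M$ by
\begin{equation}\label{Mr}
M^2r^n=2^{-Lq}\eps^2,
\end{equation}
and let $M_j=2^{-j}M$ and $r_j=2^{-j/p'}r$ for $0\le j\le L$.

Since $\kappa\ge0$ and \eqref{BC} fails, either $\sigma<\kappa$ or $\sigma=\kappa=0$. In the first case, $M_j^{-2\kappa}r_j^{-n\sigma}$ equals $r^{n(\kappa-\sigma)}$ times a factor independent of $r$. In the second case it equals $1$. So we can fix $r$ small enough that
\begin{equation}\label{choice}
M_j\ge1/\eps\quad\text{and}\quad M_j^{-2\kappa}r_j^{-n\sigma}\le1\quad\text{for }0\le j\le L.
\end{equation}
For $0\le j<L$, define $T_j>0$ by
\begin{equation}\label{Tj}
(LT_j)^{1-1/\beta_0}=\eps^{-1}L^{1-q}M_j^{2-q}r_j^{n/\beta}.
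\end{equation}
As $\eps^{-1}L^{1-q}\le\eps$, the right-hand side is at most $\eps M_j^{2-q}\le1$. Hence $LT_j\le\eps M_j^{2-q}$, and
\begin{equation}\label{Ttotal}
T:=T_0+\dots+T_{L-1}\le\eps M_L^{2-q}\le\eps.
\end{equation}

For leg $j$, we apply Lemma \ref{legconvex}, or Lemma \ref{legscalar} if $p=q=2$, with height $M_j$, radius $r_j$, duration $T_j$, distance $d=1/L$ and starting point $y=(j/L-1)e_1$. All the tubes lie over a compact subset of $\Omega$. Placing the $L$ integrands one after another in time gives $f$ on $(0,T)$. Applying \eqref{oneleg} $L$ times proves (ii), with $M'=M_L$ and $r'=r_L$.

\textbf{Step 3.} We compute the cost. By \eqref{weights} and \eqref{Tj}, the norm of $\gamma_2$ over leg $j$ is
\[
CM_j^{2-q}L^{-q}r_j^{n/\beta}T_j^{1/\beta_0-1}=C\eps L^{-1/\beta_0}.
\]
The legs occupy disjoint time intervals, so $\|\gamma_2\|_{\beta,\beta_0}\le C\eps$.

The norm of $\gamma_1$ over leg $j$ is $CL^{-1-1/\alpha_0}Z_j$, where $Z_j=M_j^{p-2}r_j^{n/\alpha-p}(LT_j)^{1+1/\alpha_0}$. By \eqref{exps}, \eqref{Tj} and \eqref{choice},
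\[
Z_j^\vartheta=\eps^{-1}L^{1-q}M_j^{-2\kappa}r_j^{-n\sigma}\le\eps.
\]
Thus $Z_j\le\eps$, and summing over the legs gives $\|\gamma_1\|_{\alpha,\alpha_0}\le C\eps$.

Finally, \eqref{Mr} gives $Mr^{n/2}\le\eps$. By \eqref{weights} and \eqref{Ttotal},
\[
M^q\Big(r^nT+\iint\gamma_2\,dxdt\Big)\le CM^qM_L^{2-q}r^n\le C2^{Lq}M^2r^n=C\eps^2.
\]
This proves \eqref{cost}.
\end{proof}

We now send infinitely many bumps to the origin within a finite time.

\begin{theorem}\label{mainneg}
Assume \eqref{BC} fails. Let $U=B_{1/2}(0)$ and $I=(0,1)$. Then there are $\lambda,\mu$ satisfying {\rm(H2)}, a convex integrand $f$ as in \eqref{fgrowth}, a time $t_*\in I$, and a solution $u\ge0$ of \eqref{eq} with $\A=\nabla_\xi f$, such that the following hold.
\begin{enumerate}
\item[\rm(i)] $u(0)=0$ in $U$, and $u$ is bounded on $U\times(0,t)$ for each $t<t_*$.
\item[\rm(ii)] $u$ is essentially unbounded in every neighborhood of $(0,t_*)$.
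\item[\rm(iii)] If $p=q=2$, the equation is $u_t=\nabla\cdot(a\nabla u)$ with a scalar function $a>0$ such that $1/a\in L^{\alpha_0}(I;L^\alpha(U))$ and $a\in L^{\beta_0}(I;L^\beta(U))$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Step 1.} We construct $u$ on $\Omega$ in stages. Let $t_1=0$ and $v_1=0$. Suppose that $t_i$ and a bounded function $v_i\ge0$ on $\Omega$ are given. Let $N_i=\|v_i\|_\infty$, choose $\phi_i\in C_c^\infty(\Omega)$ with $\|v_i-\phi_i\|_2\le4^{-i}$, and put
\[
\eps_i=4^{-i}\big(1+N_i+\|\nabla\phi_i\|_\infty\big)^{-q}.
\]
Apply Proposition \ref{journey} with $\eps=\eps_i$, and denote its numbers by $M_i,r_i,T_i$. Let $t_{i+1}=t_i+T_i$, and shift its integrand and weights to $(t_i,t_{i+1})$. On this interval, let $u$ be the Dirichlet solution with initial value $v_i+\Phi_i$, where $\Phi_i=\Phi_{M_i,r_i,-e_1}$. Let $v_{i+1}$ be its value at $t_{i+1}$. By Lemma \ref{props}(ii), $0\le u\le N_i+M_i$ during this stage, so the construction continues.

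The times $t_i$ increase to a limit $t_*\le1/3$. Let $\gamma_1=\gamma_2=0$ for $t>t_*$, and define $\lambda,\mu$ by \eqref{lm}. Since $\sum_i\eps_i<\infty$, (H2) follows from \eqref{cost}. With $S_i=\Omega\times(t_i,t_{i+1})$, we also have
\begin{equation}\label{small}
\|\Phi_i\|_2+\iint_{S_i}\mu\,dxdt\le C\eps_i.
\end{equation}

\textbf{Step 2.} We continue $u$ beyond $t_*$. By Lemma \ref{props}(i), \eqref{H1} and \eqref{small}, during stage $i$,
\[
\|u(t)-\phi_i\|_2^2\le\|v_i+\Phi_i-\phi_i\|_2^2+2\iint_{S_i}\mu(1+|\nabla\phi_i|^q)\,dxdt\le C4^{-i}.
\]
Hence $\|u(t)-v_i\|_2\le C2^{-i}$ during this stage, and in particular $\|v_{i+1}-v_i\|_2\le C2^{-i}$. It follows that $\|v_i\|_2\le C$, and that $u(t)$ converges in $L^2(\Omega)$ to some $v_*\ge0$ as $t\uparrow t_*$.

On $(t_*,1)$, take $f=|\xi|^p/p+|\xi|^q/q$, which satisfies \eqref{fgrowth}. Let $u$ be the Dirichlet solution with initial value $v_*$, given by Theorem \ref{lions} with $s=q$.

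\textbf{Step 3.} We verify \eqref{finite}. For $t>t_*$ it holds because $u\in L^q(t_*,1;W_0^{1,q}(\Omega))$. For stage $i$, Lemma \ref{props}(i) with $\phi=0$ gives
\[
2\iint_{S_i}J\cdot\nabla u\,dxdt=\|v_i+\Phi_i\|_2^2-\|v_{i+1}\|_2^2\le\|v_i\|_2^2-\|v_{i+1}\|_2^2+C\eps_i,
\]
and the sum over $i$ is finite.

Next, let $w=(u-N_i)_+$ on $S_i$. Then $w\le M_i$, and Lemma \ref{props}(ii) gives $\|w(t)\|_2^2\le\|\Phi_i\|_2^2\le CM_i^2r_i^n$. So $\int_\Omega w^qdx\le CM_i^qr_i^n$. Using $u\le N_i+w$, \eqref{cost} and \eqref{small}, we get
\[
\iint_{S_i}\mu u^qdxdt\le CN_i^q\eps_i+CM_i^q\Big(r_i^nT_i+\iint_{S_i}\gamma_2\,dxdt\Big)\le C4^{-i}.
\]
This proves \eqref{finite}. Also, $\nabla u$ is integrable, since $|\nabla u|\le1+1/\lambda+\lambda|\nabla u|^p$.

\textbf{Step 4.} Each $\Phi_i$ vanishes on $U$, because $r_i\le1/4$. Together with Step 2, this shows that $u\in C([0,1];L^2(U))$. The weak form of the equation, and \eqref{energy} with equality, hold on each stage and on $(t_*,1)$. When we add these identities, the terms at the times $t_i$ cancel. By Step 3 and the continuity in $L^2(U)$, we can pass to the limit at $t_*$. Thus $u$ is a solution in $Q$.

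Statements (i) and (iii) follow from the construction and \eqref{regular}. By Proposition \ref{journey}(ii), the essential supremum of $u(t_{i+1})$ over any ball centered at the origin is at least $1/\eps_i\ge4^i$. A bound for $u$ near $(0,t_*)$ would pass to these time slices by continuity in $L^2(U)$, which is impossible. This proves (ii).
\end{proof}

In the linear case, the loss of the maximum estimate has nothing to do with the choice of a notion of solution.

\begin{corollary}\label{smooth}
Let $p=q=2$ and $\sigma\le0$, and let $Q$ and $t_*$ be as in Theorem \ref{mainneg}. There are smooth functions $a_i>0$ on $\bar Q$, and smooth solutions $u_i\ge0$ of $u_t=\nabla\cdot(a_i\nabla u)$ in $Q$, such that
\[
\sup_i\Big(\|1/a_i\|_{\alpha,\alpha_0}+\|a_i\|_{\beta,\beta_0}+\sup_{t\in I}\|u_i(t)\|_2+\iint_Qa_i\big(u_i^2+|\nabla u_i|^2\big)dxdt\Big)<\infty,
\]
while the supremum of $u_i$ over any neighborhood of $(0,t_*)$ tends to infinity.
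\end{corollary}

\begin{proof}
Stop the preceding construction after stage $i$, and let $a=1$ for $t\notin(0,t_{i+1})$. The displayed quantities for this coefficient and its solution $u$ are bounded independently of $i$. For fixed $i$, the function $a$ lies between two positive constants.

Let $a^\tau$ be its mollification in $(x,t)$ at scale $\tau$. By Minkowski's and Jensen's inequalities, the norms of $a^\tau$ and $1/a^\tau$ are bounded independently of $i$ and $\tau$. Let $u^\tau$ be the Dirichlet solution for $a^\tau$, with the same bumps added at the same times. It is non-negative, and it is smooth in $Q$ by interior regularity.

The difference $v=u^\tau-u$ starts from zero, has no jumps in time, and satisfies
\[
\frac12\frac d{dt}\|v\|_2^2+\int_\Omega a^\tau|\nabla v|^2dx=\int_\Omega(a-a^\tau)\nabla u\cdot\nabla v\,dx.
\]
By dominated convergence, $v\to0$ in $L^\infty_tL^2_x\cap L^2_tW^{1,2}_x$ as $\tau\to0$. Now $u(t_{i+1})>4^i/2$ on a subset of $B_{1/i}(0)\cap U$ of positive measure. For small $\tau$, the same is true of $u^\tau(t_{i+1})$, and the displayed quantities remain bounded. We take $a_i=a^\tau$ and $u_i=u^\tau$ for such a $\tau$.
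\end{proof}

\end{document}
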